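# A finitely generated absolute Galois group which is not of elementary type

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct a field whose absolute Galois group is generated by two elements, but does not embed into the absolute Galois group of any field of finite transcendence degree. This group cannot be built from local, global and projective Galois groups by taking subgroups, free products and extensions with prosolvable kernel. So the elementary type conjecture for pro-$p$ Galois groups does not extend to finitely generated absolute Galois groups.

# Introduction

For a field $F$ we write $G_F=Gal(F^{sep}/F)$, and we call a profinite group an **absolute Galois group** if it is isomorphic to some $G_F$. Subgroups are closed, homomorphisms are continuous, generation is topological, and $x^g=g^{-1}xg$. Transcendence degrees are taken over the prime field.

The basic examples of absolute Galois groups are the projective groups and the absolute Galois groups of local fields. Three operations produce new examples from old ones:

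- passing to a subgroup;
- forming a free profinite product $G_1\star G_2$;
- forming a semidirect product $Z\rtimes G_F$, where $Z$ is torsion-free abelian and $G_F$ acts through the cyclotomic character, as happens for power series fields over $F$.

Let us call a profinite group **of elementary type** if it is obtained from the basic examples by finitely many of these operations. The problem of describing all absolute Galois groups (see [J]) leads to the following question.

*Is every finitely generated absolute Galois group of elementary type?*

For maximal pro-$p$ Galois groups, the corresponding assertion is the elementary type conjecture of Efrat [Ef1], which goes back, for $p=2$, to work of Jacob and Ware [JW] on Witt rings. We show that for full absolute Galois groups the answer is negative.

**Theorem 1** *In each characteristic there is a field $K$ such that*

*(a) $G_K$ is generated by two elements and has cohomological dimension at most $3$;*

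*(b) $G_K$ does not embed into the absolute Galois group of any field of finite transcendence degree.*

There is some freedom in the choice of basic examples and operations for the profinite question, so we refute a very generous version of it. Let $\mathcal E$ be the smallest class of profinite groups, closed under isomorphism, such that

1. $\mathcal E$ contains all projective groups, and $G_F$ for every field $F$ of finite transcendence degree;
2. subgroups and finite free products of groups in $\mathcal E$ are in $\mathcal E$;
3. if $R\triangleleft G$ is prosolvable and $G/R\in\mathcal E$, then $G\in\mathcal E$.

The absolute Galois group of a local field embeds into that of a global field. Hence $\mathcal E$ contains every group of elementary type.

**Theorem 2** *The field $K$ in Theorem 1 can be chosen with $G_K\notin\mathcal E$. In particular, $G_K$ is not of elementary type.*

Even among groups of elementary type, the number of generators does not bound the size of the fields needed:

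**Theorem 2'** *For each $n$ there is an absolute Galois group of elementary type which is generated by two elements and does not embed into the absolute Galois group of any field of transcendence degree less than $n-1$.*

The closest earlier results point in the opposite direction. Efrat proved that finitely generated pro-$p$ absolute Galois groups of algebraic extensions of global fields are of elementary type ([Ef1], [Ef2]). Koenigsmann determined the solvable absolute Galois groups [K1]. I know of no earlier finitely generated example with property (b). Our group is not prosolvable, and the theorems say nothing about the pro-$p$ conjecture.

We use two substantial results from field theory. The first is that free products of absolute Galois groups are absolute Galois groups. This is due to Pop [P], Mel'nikov [M] (for countable rank) and Ershov [Er], and we use it in the form of [K2], Theorem 1, which controls the characteristic. The second is the theorem of Engler and Koenigsmann [EK] that abelian pro-$p$ Galois groups of rank two come from valuations.

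For pro-$p$ groups, the number of generators grows with each non-trivial free product and each abelian extension of the above kind. For profinite groups this count breaks down: already Grushko's formula fails (Lucchini [L]). Our main step is to enlarge a group with a central element $a$ by an element $t$ which does not commute with $a$ and satisfies $t\in\langle a,a^t\rangle$. Such a $t$ can be multiplied onto an old generator and recovered afterwards, so it costs no new generator (Lemma 3.2). This lets us alternate central extensions and free products infinitely often inside a group with two generators. Sections 1 and 2 show that the resulting configuration of subgroups cannot occur in $\mathcal E$.

# 1 Towers in profinite groups

**Definition 1.1** *Let $G$ be a profinite group. A **tower** in $G$ is a finite or infinite sequence $(A_1,C_1),(A_2,C_2),\ldots$ of subgroups $A_i\le C_i\le G$ such that*

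*(T1) $A_i\cong\mathbf Z_{p_i}^2$ for some odd prime $p_i$;*

*(T2) $C_j$ centralizes $A_i$ whenever $i<j$;*

*(T3) $A_i\cap N=1$ for every prosolvable normal subgroup $N$ of $C_i$.*

*The number of pairs is the **length** of the tower.*

A tower in a subgroup of $G$ is a tower in $G$. A projective group contains no tower of positive length, since $\mathbf Z_p^2$ has cohomological dimension $2$.

## 1.1 Prosolvable kernels

**Lemma 1.2** *If $R\triangleleft G$ is prosolvable, then the image of a tower in $G$ is a tower in $G/R$.*

*Proof:* Write bars for images in $G/R$. The group $C_i\cap R$ is prosolvable and normal in $C_i$. So $A_i\cap R=1$ by (T3), and $\overline{A_i}\cong A_i$. This gives (T1), and (T2) is clear.

If $\overline N\triangleleft\overline{C_i}$ is prosolvable, then its preimage $N$ in $C_i$ is an extension of $\overline N$ by $C_i\cap R$, hence prosolvable and normal in $C_i$. Thus $A_i\cap N=1$, and so $\overline{A_i}\cap\overline N=1$. $\square$

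## 1.2 Free products

**Facts 1.3** *Let $G=G_1\star G_2$.*

*(a) For each discrete torsion $G$-module $M$ and each $r\ge2$, restriction induces an isomorphism $H^r(G,M)\cong H^r(G_1,M)\oplus H^r(G_2,M)$ ([NSW], IV, §1).*

*(b) The centralizer in $G$ of a non-trivial element of $G_k$ is contained in $G_k$ ([HR]; [RZ], Theorem 9.1.12).*

**Lemma 1.4** *If $G=G_1\star G_2$ contains an infinite tower, then so does $G_1$ or $G_2$.*

*Proof:* Let $(A_i,C_i)_{i\ge1}$ be a tower in $G$, and put $A=A_1$ and $p=p_1$. Let $M$ be the $G$-module of continuous functions $G/A\to\mathbf F_p$. By Shapiro's lemma,
$$H^2(G,M)\cong H^2(A,\mathbf F_p)\ne0 .$$
By Fact 1.3(a), $H^2(G_k,M)\ne0$ for some $k$.

Suppose that $G_k$ acts freely on $G/A$. A free action of a profinite group on a profinite space has a continuous section, so $G/A\cong G_k\times Y$ as a $G_k$-space, with trivial action on $Y$. Then $M$ is coinduced from the trivial subgroup of $G_k$, and $H^2(G_k,M)=0$, a contradiction.

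So some $1\ne a\in A$ lies in a conjugate $G_k^g$. By (T2) and Fact 1.3(b), $C_j\le G_k^g$ for all $j\ge2$. Thus $(A_j,C_j)_{j\ge2}$ is an infinite tower in $G_k^g$. $\square$

# 2 Tools from valuation theory

We identify valuations with their valuation rings. For a valuation $w$ on $F^{sep}$, let $D_w\le G_F$ be its decomposition group and $I_w$ its inertia group. Our reference for general valuation theory is [EP].

**Facts 2.1** *(a) $I_w$ is a prosolvable normal subgroup of $D_w$.*

*(b) If $u$ is a coarsening of $w$, then $I_u\le I_w$ and $D_w\le D_u$.*

*(c) Let $A\le D_w$ have fixed field $L$. Then $w|_L$ is henselian, and its residue field has absolute Galois group $A/(A\cap I_w)$.*

*(d) (F. K. Schmidt) A field with two independent non-trivial henselian valuations is separably closed.*

*(e) If $F$ has transcendence degree $d<\infty$, then every valuation on $F^{sep}$ has rank at most $d+1$.*

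## 2.1 Valuations attached to abelian subgroups

We begin with a standard consequence of Schmidt's theorem.

**Lemma 2.2** *Let $w,w'$ be incomparable valuations on $F^{sep}$ with finest common coarsening $u$. Then $D_w\cap D_{w'}\le I_u$.*

*Proof:* Let $L$ be the fixed field of $D_w\cap D_{w'}$. The restrictions of $w$ and $w'$ to $L$, and all their coarsenings, extend uniquely to $F^{sep}$. So these restrictions are incomparable, with finest common coarsening $u|_L$.

They induce independent non-trivial henselian valuations on the residue field of $u|_L$, which is therefore separably closed. Now apply Fact 2.1(c). $\square$

**Fact 2.3** ([EK]; see also [EP], §5.4) *Let $p$ be an odd prime and let $G_L\cong\mathbf Z_p^2$. Then $L$ has a henselian valuation of residue characteristic $\ne p$ whose value group is not $p$-divisible. In particular, its inertia group is non-trivial.*

**Lemma 2.4** *Let $F$ have finite transcendence degree, and let $A\le G_F$ be isomorphic to $\mathbf Z_p^2$, with $p$ odd. Let $Z$ be the centralizer of $A$ in $G_F$. Then there is a valuation $u$ on $F^{sep}$ with $Z\le D_u$ and $A\cap I_u\ne1$.*

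*Proof:* Fact 2.3 gives a valuation $w$ on $F^{sep}$ with $A\le D_w$ and $A\cap I_w\ne1$. If $Z\le D_w$, take $u=w$.

Otherwise, consider any $z\in Z\setminus D_w$. The valuations $w$ and $zw$ are distinct and have the same finite rank, so they are incomparable. Both are fixed by $A$. By Lemma 2.2, their finest common coarsening $u_z$ satisfies $A\le I_{u_z}$.

The coarsenings of $w$ form a finite chain. Let $u$ be the coarsest of the $u_z$. Then $A\le I_u$. Moreover, $u$ is the finest common coarsening of the whole orbit $Zw$, so $Z$ fixes $u$. $\square$

**Proposition 2.5** *If $F$ has transcendence degree $d<\infty$, then every tower in $G_F$ has length at most $d+1$.*

*Proof:* Let $(A_i,C_i)_{1\le i\le n}$ be a tower in $G_F$. Choose $u_i$ for $A_i$ as in Lemma 2.4. Each $u_i$ is non-trivial, since $I_{u_i}\ne1$.

Let $i<j$. By (T2), $C_j\le D_{u_i}$. So $C_j\cap I_{u_i}$ is a prosolvable normal subgroup of $C_j$, and (T3) gives $A_j\cap I_{u_i}=1$. By Fact 2.1(b),
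$$A_j\cap I_u=1\quad\text{for every coarsening } u \text{ of } u_i,\text{ including } u_i \text{ itself}.\tag{$*$}$$
Since $A_j\cap I_{u_j}\ne1$, the valuation $u_j$ is not a coarsening of $u_i$. Nor can $u_i$ and $u_j$ be incomparable: $A_j$ fixes both, so Lemma 2.2 would contradict $(*)$.

Hence $u_i$ is a proper coarsening of $u_j$. It follows that $u_n$ has rank at least $n$, and Fact 2.1(e) gives $n\le d+1$. $\square$

## 2.2 Realizing groups

Fix a characteristic $q\ge0$. We call a profinite group **realizable** if it is the absolute Galois group of a field of characteristic $q$. The groups $1$ and $\hat{\mathbf Z}$ are realizable, and so are subgroups of realizable groups.

**Fact 2.6** ([K2], Theorem 1) *If $G_1$ and $G_2$ are realizable, then so is $G_1\star G_2$.*

The next two lemmas are well known. We include their short proofs.

**Lemma 2.7** *Let $p\ne q$ be a prime. Let $H$ be realizable, and assume that all primes dividing the order of $H^{ab}$ are larger than $p$. Then $\mathbf Z_p^2\times H$ is realizable.*

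*Proof:* Write $H\cong G_F$ with $F$ perfect of characteristic $q$. The order of $\mathbf Z_p^\times$ involves only primes $\le p$. So the cyclotomic character $G_F\to\mathbf Z_p^\times$ is trivial, that is, $\mu_{p^\infty}\subseteq F$.

Let $\mathbf Z_{(p)}$ be the group of rationals with denominator prime to $p$. Order $\Gamma=\mathbf Z_{(p)}^2$ lexicographically, and let $L=F((X^\Gamma))$ be the field of generalized power series.

The field $L$ is henselian and defectless, its residue field is perfect, and $\Gamma$ is $\ell$-divisible for all primes $\ell\ne p$. So all finite extensions of $L$ are tame. Hence $L^{sep}$ is the compositum of the unramified extension $LF^{sep}$ and the totally ramified Kummer extension $L(X^\gamma\mid\gamma\in\mathbf Q^2)$. These are linearly disjoint Galois extensions of $L$, with groups $G_F$ and $Hom(\mathbf Q^2/\Gamma,\mu_{p^\infty})\cong\mathbf Z_p^2$. $\square$

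**Lemma 2.8** *Let $G$ be the inverse limit of a sequence $G_1\twoheadleftarrow G_2\twoheadleftarrow\cdots$ of realizable groups. If $G$ is finitely generated, then $G$ is realizable.*

*Proof:* Write $G_n\cong G_{F_n}$, and let $K$ be a non-principal ultraproduct of the $F_n$.

For a finite group $Q$, having a Galois extension with group $Q$ is a first-order property of fields. If $Q$ is a quotient of $G$, then it is a quotient of $G_n$ for all large $n$. Otherwise it is a quotient of no $G_n$. By Łoś's theorem, $G_K$ and $G$ have the same finite quotients.

Two profinite groups with the same finite quotients are isomorphic if one of them is finitely generated ([FJ], Proposition 16.10.7). So $G_K\cong G$. $\square$

# 3 Lengthening a tower without adding a generator

Throughout this section, $p$ is an odd prime and $A=\langle a\rangle\times\langle b\rangle\cong\mathbf Z_p^2$.

**Lemma 3.1** *There are an element $t\in A\star\hat{\mathbf Z}$, a direct product $T$ of non-abelian finite simple groups and an epimorphism $\pi:\langle A,t\rangle\twoheadrightarrow T$ such that*
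$$t\in\langle a,a^t\rangle\qquad\text{and}\qquad A\cap\ker\pi=1 .$$

*Proof:* For $m\ge1$ put $r=p^{m+1}$, and let $S_m$ be the alternating group on $\{1,\ldots,2r-1\}$. It contains the cycles of odd length
$$\alpha_m=(1,\ldots,r),\qquad \alpha_m'=(r,\ldots,2r-1),\qquad \beta_m=(r+1,\ldots,r+p^m).$$
The cycle $\alpha_m$ has at least two fixed points, so it commutes with an odd permutation. Hence $\alpha_m'=\alpha_m^{\tau_m}$ for some $\tau_m\in S_m$.

**Claim:** $\langle\alpha_m,\alpha_m'\rangle=S_m$.

This group is transitive. Consider a block containing $r$ and another point. That other point is fixed by one of the two cycles, so this cycle stabilizes the block, and the block contains its support. The block then contains a fixed point of the other cycle, hence also the support of that cycle. So the group is primitive.

The two supports meet in exactly one point, so $[\alpha_m,\alpha_m']$ is a $3$-cycle. By Jordan's theorem, a primitive group containing a $3$-cycle contains the alternating group. This proves the claim.

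Let $T=\prod_mS_m$, and let $\alpha=(\alpha_m)$, $\beta=(\beta_m)$ and $\tau=(\tau_m)$. The $S_m$ are pairwise non-isomorphic non-abelian simple groups, so the claim gives $T=\langle\alpha,\alpha^\tau\rangle$.

The cycles $\alpha_m$ and $\beta_m$ are disjoint, of orders $p^{m+1}$ and $p^m$. So $a\mapsto\alpha$, $b\mapsto\beta$ defines an embedding of $A$ into $T$. Extend it to an epimorphism $\tilde\pi:A\star\hat{\mathbf Z}\twoheadrightarrow T$ by sending a generator of $\hat{\mathbf Z}$ to $\tau$.

We now use the minimality argument familiar from Frattini covers. Consider the subgroups $D\le A\star\hat{\mathbf Z}$ with $a\in D$ and $\tilde\pi(D)=T$. By compactness, the intersection of a chain of such subgroups is again one. So there is a minimal such $D$.

Choose $t\in D$ with $\tilde\pi(t)=\tau$. The subgroup $\langle a,a^t\rangle$ of $D$ contains $a$ and maps onto $T$. By minimality it equals $D$, so it contains $t$. Let $\pi$ be the restriction of $\tilde\pi$ to $\langle A,t\rangle$. $\square$

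Fix $t$, $T$ and $\pi$ as in the lemma. For any profinite group $H$, the group $A\star\hat{\mathbf Z}$ is a retract of $(A\times H)\star\hat{\mathbf Z}$, and we define
$$E_p(H):=\langle A\times H,\ t\rangle\ \le\ (A\times H)\star\hat{\mathbf Z}.$$
An epimorphism $H\twoheadrightarrow H'$ extends to an epimorphism $E_p(H)\twoheadrightarrow E_p(H')$ which fixes $t$ and all elements of $A$. In particular, there are epimorphisms
$$E_p(H)\twoheadrightarrow E_p(1)=\langle A,t\rangle\twoheadrightarrow T,$$
and their composite is injective on $A$.

**Lemma 3.2** *(a) $E_p(H)^{ab}\cong A\times H^{ab}$.*

*(b) Assume that $H=\langle x,y\rangle$, that the order of $\langle x\rangle$ is prime to $p$, and that $p$ does not divide the order of $H^{ab}$. Then*
$$E_p(H)=\langle xa,\ ybt\rangle .$$

*Proof:* (a) Since $t\in\langle a,a^t\rangle$, the group $E_p(H)$ is generated by $A\times H$ and the conjugate $a^t$ of $a$. So $A\times H^{ab}\to E_p(H)^{ab}$ is onto. It is injective because the free product, and hence $E_p(H)$, retracts onto $A\times H$.

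(b) Let $U=\langle xa,ybt\rangle$. The elements $x$ and $a$ commute and have coprime orders. So both lie in $\langle xa\rangle\le U$. Since $yb$ commutes with $a$,
$$a^t=a^{ybt}\in U .$$
Therefore $t\in\langle a,a^t\rangle\le U$, and then $yb\in U$.

The subgroup $V=\langle a,x,yb\rangle$ of $A\times H$ projects onto both factors. By Goursat's lemma, $V\cap H$ is normal in $H$ and $H/(V\cap H)$ is a quotient of $A$. Our assumption on $H^{ab}$ forces this quotient to be trivial. So $H\le V$, and $V=A\times H$.

Thus $U$ contains $A\times H$ and $t$. $\square$

# 4 Proof of the theorems

**1. The groups.** Fix a characteristic $q$ and odd primes $p_1<p_2<\cdots$, all different from $q$. Write $A_i,a_i,T_i,E_i$ for the objects $A,a,T,E_p$ of Section 3 with $p=p_i$. For $1\le i\le n$ define, by downward recursion on $i$,
$$G_{n+1,n}=1,\qquad G_{i,n}=E_i(G_{i+1,n}).$$

**Claim:** *For $1\le i\le n+1$:*

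*(i) $G_{i,n}^{ab}\cong A_i\times\cdots\times A_n$;*

*(ii) $G_{i,n}$ is generated by two elements, one of which has order $(p_i\cdots p_n)^\infty$;*

*(iii) $G_{i,n}$ is realizable and of elementary type;*

*(iv) $cd_\ell\,G_{i,n}\le3$ for $\ell\in\{p_i,\ldots,p_n\}$, and $cd_\ell\,G_{i,n}\le1$ for all other primes $\ell$.*

For $i=n+1$ there is nothing to prove. Assume the claim for $H=G_{i+1,n}$.

Statement (i) follows from Lemma 3.2(a). By (i) and (ii) for $H$, Lemma 3.2(b) applies and gives (ii), the distinguished generator $x$ of $H$ being replaced by $xa_i$.

The primes are increasing, so Lemma 2.7 shows that $A_i\times H$ is realizable. Its proof shows that this is a cyclotomic semidirect product. By Fact 2.6, $(A_i\times H)\star\hat{\mathbf Z}$ is realizable. Since $G_{i,n}$ is a subgroup of this free product, (iii) follows.

Finally, $cd_{p_i}(A_i\times H)\le2+cd_{p_i}H\le3$, while $cd_\ell(A_i\times H)=cd_\ell H$ for $\ell\ne p_i$. By Fact 1.3(a),
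$$cd_\ell\,G_{i,n}\le\max\{1,\ cd_\ell(A_i\times H)\}.$$
This gives (iv), and the claim is proved.

**2. Passing to the limit.** Applying $E_n,\ldots,E_i$ successively to $G_{n+1,n+1}\twoheadrightarrow1$ yields epimorphisms $G_{i,n+1}\twoheadrightarrow G_{i,n}$. Put
$$C_i:=\varprojlim_{n\ge i}G_{i,n},\qquad G:=C_1 .$$
Every finite quotient of $G$ is a quotient of some $G_{1,n}$. So $G$ is generated by two elements, by (ii).

The cohomology of $G$ with finite coefficients is the direct limit of the cohomology of the $G_{1,n}$. So $cd\,G\le3$, by (iv).

By (iii) and Lemma 2.8, $G\cong G_K$ for a field $K$ of characteristic $q$. This proves part (a) of Theorem 1.

**3. The tower.** The inclusions $A_i\times G_{i+1,n}\le G_{i,n}$ commute with the transition maps, and these maps are the identity on $A_i$. Hence
$$A_i\times C_{i+1}\le C_i\qquad\text{for all } i .$$
So the sequence $(A_i,C_i)_{i\ge1}$ in $G$ satisfies (T1) and (T2).

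The epimorphism $C_i\twoheadrightarrow G_{i,i}=E_i(1)\twoheadrightarrow T_i$ is injective on $A_i$. A prosolvable normal subgroup $N$ of $C_i$ has trivial image in every simple factor of $T_i$, so it lies in the kernel. Thus $A_i\cap N=1$, which is (T3).

So $G$ contains an infinite tower. By Proposition 2.5, $G$ does not embed into $G_F$ for any field $F$ of finite transcendence degree. This completes the proof of Theorem 1.

**4. Proof of Theorem 2.** Consider the class of profinite groups which contain no infinite tower. It contains the projective groups and, by Proposition 2.5, all $G_F$ with $F$ of finite transcendence degree. It is closed under subgroups. By Lemmas 1.4 and 1.2, it is also closed under finite free products and under extensions with prosolvable kernel.

So this class contains $\mathcal E$. By Step 3 it does not contain $G$. Hence $G_K\notin\mathcal E$.

**5. Proof of Theorem 2'.** By (ii) and (iii), $G_{1,n}$ is an absolute Galois group of elementary type generated by two elements. The argument of Step 3 shows that $(A_i,G_{i,n})_{1\le i\le n}$ is a tower of length $n$ in it. By Proposition 2.5, any field whose absolute Galois group contains $G_{1,n}$ has transcendence degree at least $n-1$. $\square$
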